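\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\spex}{\operatorname{spex}}
\newcommand{\SPEX}{\operatorname{SPEX}}
\newcommand{\dst}{\delta_*}
\newcommand{\ST}{\mathrm{ST}_2(n-1)}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}

\title{A short proof of the non-bipartite spectral extremal theorem\\
for three-chromatic color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

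\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a three-chromatic graph that becomes bipartite when a suitable edge is removed. For large $n$, Dong, Duan, Sali and Wang found the unique non-bipartite $H$-free graph of order $n$ with the largest spectral radius. Depending on $H$, it is $J_n(s,t)$, $\ST$ or $L_n(s,t)$, with explicit parameters. We give a short proof of their theorem in full. One elementary inequality for the Perron vector, applied twice, yields the structure in all three cases. The only extremal result we quote is the K\H{o}v\'ari--S\'os--Tur\'an bound.
\end{abstract}

\section{Introduction}

We work with finite graphs without loops or multiple edges. For a graph $G$, the symbols $V(G)$, $E(G)$, $e(G)$ and $\rho(G)$ denote its vertex set, edge set, number of edges and adjacency spectral radius. A vertex $y$ has neighborhood $N(y)$ and degree $d(y)$, with a subscript naming the graph when necessary. The notation $H\subseteq G$ says that $G$ has a subgraph, not necessarily induced, isomorphic to $H$; otherwise $G$ is \emph{$H$-free}. The complete bipartite graph on $n$ vertices with parts as equal as possible is $T_2(n)$.

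Let $\spex_3(n,H)$ be the largest spectral radius of a non-bipartite $H$-free graph on $n$ vertices, and let $\SPEX_3(n,H)$ consist of the graphs that achieve it, up to isomorphism. An edge of a three-chromatic graph is \emph{critical} if its removal leaves a bipartite graph, and the graph is \emph{color-critical} if it has such an edge. From now on $H$ is a fixed three-chromatic color-critical graph, connected or not. We put $h=|V(H)|$ and write $\dst(H)$ for the least degree of an end of a critical edge. Implicit constants may depend on $H$.

When bipartite graphs are allowed and $n$ is large, $T_2(n)$ has the most edges among $H$-free graphs, by Simonovits~\cite{Simonovits}. It also has the largest spectral radius, by work of Nikiforov~\cite{Nikiforov2009}; see also~\cite[Theorem~1.2]{ZhaiLin}. Once bipartite graphs are excluded, the answer depends on $H$. In the notation of Definition~\ref{def:families} below, Lin, Ning and Wu~\cite{LNW} showed that
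\[
 \SPEX_3(n,C_3)=\{\ST\}.
\]
For longer odd cycles (Zhang and Zhao~\cite{ZhangZhao}) and for the book $B_{r+1}$ formed by $r+1\ge2$ triangles on a common edge (Liu and Miao~\cite{LiuMiao}), one has
\[
 \SPEX_3(n,C_{2\ell+1})=\{L_n(1,1)\}\quad(\ell\ge2),
 \qquad
 \SPEX_3(n,B_{r+1})=\{J_n(r,r)\}
\]
for large $n$. Fang and Lin~\cite{FangLin} treated a class of theta graphs. Recently Dong, Duan, Sali and Wang~\cite{DDSW} settled the problem for every $H$, in terms of the following graphs.

\begin{definition}\label{def:families}
Let $s\ge t\ge1$, and let $n$ be large compared with $s$.

$(i)$ To form $J_n(s,t)$, take $T_2(n-1)$ with parts $P,Q$, where $|P|\le|Q|$, and join a new vertex $u$ to $s$ vertices of $P$ and $t$ vertices of $Q$.

$(ii)$ To form $\ST$, replace one edge of $T_2(n-1)$ by a path of length two.

$(iii)$ To form $L_n(s,t)$, take $T_2(n-2)$ with parts $P,Q$, where $|P|\le|Q|$, and add an edge $uv$ on two new vertices. Join $u$ to $s$ vertices of $P$, and join $v$ to $t$ of these $s$ vertices.
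\end{definition}

\begin{theorem}[Dong, Duan, Sali and Wang~\cite{DDSW}]\label{thm:main}
If $H$ is three-chromatic and color-critical and $n$ is sufficiently large, then
\[
 \SPEX_3(n,H)=
 \begin{cases}
 \{J_n(s_J,t_J)\},&\text{if }\dst(H)\ge3,\\
 \{\ST\},&\text{if }\dst(H)=2\text{ and }C_3\subseteq H,\\
 \{L_n(s_L,t_L)\},&\text{if }\dst(H)=2\text{ and }C_3\nsubseteq H,
 \end{cases}
\]
where $(s_J,t_J)$ and $(s_L,t_L)$ are given by the rules \eqref{eq:Jrule} and \eqref{eq:Lrule}.
\end{theorem}

We refer to the three lines as Cases J, S and L. The proof in~\cite{DDSW} begins with a reduction of O and Wu~\cite{OWu}, which rests on spectral stability and on Simonovits' theorem. It then finds the structure separately in each case. Case J uses a residual refinement of the Rayleigh principle, Case S uses the theorem of Lin, Ning and Wu, and Case L uses Hall's theorem and edge switching. Disconnected $H$ requires a further reduction.

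The proof given here needs none of these steps. Scale the Perron vector so that its largest entry is $1$. Lemma~\ref{lem:main} shows, in effect, that a vertex $y$ lowers $2\rho(G)$ below $n$ by about $1-x_y^2$. An extremal graph can afford a total loss of only $1$ in Cases J and S, and $2$ in Case L. Looking at the three smallest entries, we find that one or two entries tend to $0$ and all others tend to $1$. A second application of the same lemma then counts the missing edges exactly.

Several ingredients come from earlier work. The parameter rules, the lower-bound constructions, the containment criteria and the eigenvalue equations for the $J$- and $L$-families are those of~\cite{DDSW}, and Lemma~\ref{lem:local}(iv) is a variant of an embedding lemma there. We prove all of them in the form we need. Counting two-step walks from a vertex with the largest entry, and bounding the entries at the ends of an edge through their common neighbors, are devices used for books by Zhai and Lin~\cite{ZhaiLin}. Lemma~\ref{lem:main} refines the familiar vertex-deletion estimate (compare~\cite{Nikiforov2008,DDSW}) by keeping the missing edges. A quadratic loss per vertex appears in Wu and Lu's expansion for bounded templates~\cite{WuLu}. Comparisons of scalar eigenvalue equations occur in~\cite{OWu,DDSW}, and series expansions of such equations in~\cite{Zhang}. Our contribution is the common structural argument of Subsection~\ref{sec:common}.

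Section~\ref{sec:prelim} contains the basic lemmas. Section~\ref{sec:structure} first obtains the structure and then fixes the parameters case by case. Section~\ref{sec:proof} concludes the proof and records some consequences.

\section{Preliminaries}\label{sec:prelim}

We use the Rayleigh principle and the Perron--Frobenius theorem freely. Thus $\rho(G)$ has a nonnegative eigenvector $\bx$, called a \emph{Perron vector}. If $G$ is connected, then $\bx$ is positive and every proper subgraph has smaller spectral radius. For a vertex set $S$, we write $x(S)=\sum_{y\in S}x_y$. Let $K_{h,h}^+$ be $K_{h,h}$ with one edge added inside a part.

We begin with what is needed about $H$.

\begin{lemma}\label{lem:critical}
We have $\dst(H)\ge2$ and $H\subseteq K_{h,h}^+$. If $\dst(H)=2$, then $H$ has a vertex $w_0$ with exactly two neighbors $w_1,w_2$, and these lie in different classes of some bipartition of $H-w_0$.
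\end{lemma}

\begin{proof}
Let $w_0w_1$ be a critical edge with $d_H(w_0)=\dst(H)$. It lies on every odd cycle, so $\dst(H)\ge2$. Since $H$ is not bipartite, a bipartition of $H-w_0w_1$ has $w_0,w_1$ in one class and all other neighbors of $w_0$ in the other. This gives the remaining assertions.
\end{proof}

\begin{lemma}[K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}]\label{lem:kst}
A $K_{h,h}$-free graph on at most $n$ vertices has $O(n^{2-1/h})$ edges.
\end{lemma}

The next inequality drives the structural argument.

\begin{lemma}\label{lem:main}
Let $\bx$ be a Perron vector of a graph $G$, and let $\rho=\rho(G)$. Suppose that $G-Y$ is bipartite with parts $P,Q$ of sizes $p,q$, and put $W=\sum_{y\notin Y}x_y^2$. Then
\[
 (\rho-\sqrt{pq})\,W+2\sum_{\substack{a\in P,\ b\in Q\\ ab\notin E(G)}}x_ax_b
 \le\rho\sum_{y\in Y}x_y^2 .
\]
\end{lemma}

\begin{proof}
Multiply the eigenvalue equation at each vertex outside $Y$ by the entry of that vertex, and add:
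\[
 \rho W=2\sum_{ab\in E(G-Y)}x_ax_b+\sum_{y\in Y}x_y\,x(N(y)\setminus Y).
\]
The last sum is at most $\rho\sum_{y\in Y}x_y^2$. The first sum is $x(P)x(Q)$ minus the sum over the non-adjacent pairs. Finally, $2x(P)x(Q)\le\sqrt{pq}\,W$ by the Cauchy--Schwarz and arithmetic--geometric mean inequalities.
\end{proof}

The following observation lets us compare graphs without solving their eigenvalue equations.

\begin{lemma}\label{lem:compare}
Let $\rho_1\ge\rho_2>\tau>0$ satisfy $\rho_i^2-\tau^2=f_i(\rho_i)$ for $i=1,2$, where $f_2$ is nonincreasing on $(\tau,\infty)$. Then $f_1(\rho_1)\ge f_2(\rho_1)$.
\end{lemma}

\begin{proof}
We have $f_2(\rho_1)\le f_2(\rho_2)=\rho_2^2-\tau^2\le\rho_1^2-\tau^2=f_1(\rho_1)$.
\end{proof}

Put $k=1$ in Cases J and S, put $k=2$ in Case L, and let
\[
 \tau=\rho(T_2(n-k))=\sqrt{\lfloor(n-k)^2/4\rfloor}=\frac{n-k}{2}-o(1).
\]
A non-bipartite $H$-free graph $G$ of order $n$ is a \emph{candidate} if
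\begin{equation}\label{eq:candidate}
 \rho(G)\ge\tau\quad\text{in Cases J and L},
 \qquad
 \rho(G)\ge\tau-1/\tau\quad\text{in Case S}.
\end{equation}

\begin{lemma}\label{lem:lower}
For large $n$, the graphs $J_n(1,1)$, $\ST$ and $L_n(1,1)$ are candidates in Cases J, S and L, respectively. Hence $\SPEX_3(n,H)$ is nonempty and all its members are candidates.
\end{lemma}

\begin{proof}
All three graphs are non-bipartite. Deleting either edge at $u$ makes $J_n(1,1)$ bipartite, so a copy of $H$ in it would have a critical edge with an end of degree two. The graph $\ST$ has no triangle, and the only odd cycle of $L_n(1,1)$ is a triangle. So each graph is $H$-free in its own case.

The graphs $J_n(1,1)$ and $L_n(1,1)$ contain $T_2(n-k)$, which gives \eqref{eq:candidate}. The graph $\ST$ contains $T_2(n-1)$ minus an edge. If the parts have sizes $p,q$, then the unit Perron vector of $T_2(n-1)$ has entries $1/\sqrt{2p}$ and $1/\sqrt{2q}$, so deleting an edge lowers its Rayleigh quotient by $1/\sqrt{pq}=1/\tau$.
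\end{proof}

\section{Structure and exact parameters}\label{sec:structure}

\subsection{The structure common to the three cases}\label{sec:common}

In this subsection $G$ runs through an arbitrary sequence of candidates with $n\to\infty$, and all $o(\cdot)$ estimates are uniform over the vertices. A property that holds eventually along every such sequence holds for all candidates of large order, since otherwise the counterexamples would form such a sequence.

Write $\rho=\rho(G)$, and take a Perron vector $\bx$ with largest entry $1$. We call $x_y$ the \emph{weight} of $y$, and note that
\begin{equation}\label{eq:degree}
 \rho x_y\le d(y).
\end{equation}
Two disjoint vertex sets $A,B$ form a \emph{dense pair} if both have size $n/2+o(n)$ and every vertex of either set has $o(n)$ non-neighbors in the other.

Our first lemma takes the place of the spectral stability theorem.

\begin{lemma}\label{lem:pair}
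We have $\rho=n/2+o(n)$, and $G$ has a dense pair all of whose vertices have weight $1-o(1)$.
\end{lemma}

\begin{proof}
Take $z$ with $x_z=1$, and let $A_0=N(z)$ and $B_0=V(G)\setminus A_0$. A copy of $K_{h,h}$ in $A_0$, together with $z$, would contain $K_{h,h}^+$. Hence $e(G[A_0])=o(n^2)$ by Lemmas~\ref{lem:critical} and~\ref{lem:kst}. For $a\in A_0$ and $b\in B_0$, let $c(a,b)=1-x_b$ if $ab$ is an edge, and $c(a,b)=1$ otherwise. Then $c(a,b)\ge0$ and
\[
 \rho^2=\sum_{a\in A_0}x(N(a))\le o(n^2)+|A_0||B_0|-\sum_{a,b}c(a,b).
\]
Here $\rho^2\ge n^2/4-O(n)$ and $|A_0||B_0|\le n^2/4$. It follows that $\rho$, $|A_0|$ and $|B_0|$ are all $n/2+o(n)$, and that $\sum_{a,b}c(a,b)\le\varepsilon^2n^2$ for some positive $\varepsilon=o(1)$.

Let $A\subseteq A_0$ and $B\subseteq B_0$ index the rows and columns of the array $c$ whose sums are at most $\varepsilon n$. At most $\varepsilon n$ rows and $\varepsilon n$ columns are lost, and every non-edge contributes $1$, so $A,B$ is a dense pair. For $b\in B$ we have $|A_0|(1-x_b)\le\varepsilon n$. For $a\in A$ we have $\rho x_a\ge\sum_{b\in B_0}(1-c(a,b))\ge|B_0|-\varepsilon n$. So these weights are $1-o(1)$.
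\end{proof}

Given any dense pair $A,B$, choose $\eta=o(1)$ with $\eta n\to\infty$ so that $|A|,|B|\ge(1/2-\eta)n$ and every vertex of either set has at most $\eta n$ non-neighbors in the other. Then
\begin{equation}\label{eq:common}
 \text{any $h$ vertices of $A$ have all but $h\eta n$ vertices of $B$ as common neighbors.}
\end{equation}
A vertex of $G$ is \emph{attached to $A$} if it has at least $2h\eta n$ neighbors in $A$, and likewise for $B$. In particular, the vertices of $A$ are attached to $B$, and those of $B$ are attached to $A$.

The next lemma collects the local consequences of $H$-freeness.

\begin{lemma}\label{lem:local}
Let $A,B$ be a dense pair. For large $n$ the following hold, also with $A$ and $B$ exchanged.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Adjacent vertices have fewer than $h$ common neighbors in $A$.
\item No vertex is attached to both $A$ and $B$. A vertex attached to neither has weight $o(1)$.
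\item If $y,z$ are adjacent and both are attached to $A$, then $x_y+x_z\le1+o(1)$.
\item Let $\dst(H)=2$, and let $ywz$ be a path in which $y$ has at least $h+2$ neighbors in $A$ and $z$ is attached to $B$. Then we are in Case S and $yz\notin E(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Suppose that the ends of an edge $yz$ have $h$ common neighbors in $A$. By \eqref{eq:common}, these have $h-2$ common neighbors in $B\setminus\{y,z\}$. This gives $K_{h,h}^+$, and hence $H$.

$(ii)$ A vertex attached to $A$ shares at least $(2h-1)\eta n\ge h$ neighbors in $A$ with each vertex of $B$. By (i), it has no neighbor in $B$. A vertex attached to neither set has degree at most $(4h+2)\eta n$, and \eqref{eq:degree} applies.

$(iii)$ As just shown, $y$ and $z$ have no neighbors in $B$. So (i) gives $d(y)+d(z)\le|A|+h+4\eta n=(1+o(1))\rho$, and \eqref{eq:degree} applies again.

$(iv)$ Choose a set $A'$ of $h$ neighbors of $y$ in $A\setminus\{w,z\}$. By \eqref{eq:common}, there is a set $B'$ of $h$ neighbors of $z$ in $B\setminus\{y,w\}$ that is completely joined to $A'$. Send the vertices $w_0,w_1,w_2$ of Lemma~\ref{lem:critical} to $w,y,z$. Send the rest of the class of $w_1$ into $B'$, and the rest of the class of $w_2$ into $A'$. Every edge of $H$, except possibly $w_1w_2$, goes to an edge of $G$. Since $G$ is $H$-free, $w_1w_2\in E(H)$ and $yz\notin E(G)$. In particular, $w_0w_1w_2$ is a triangle.
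\end{proof}

We can now locate the exceptional vertices.

\begin{proposition}\label{prop:weights}
There is a set $X$ of $k$ vertices of weight $o(1)$ such that all other vertices have weight $1-o(1)$. The graph $G-X$ is bipartite, with parts $P,Q$ that form a dense pair.
\end{proposition}

\begin{proof}
Let $A,B$ be the pair from Lemma~\ref{lem:pair}, and let $x_u\le x_v\le x_w$ be the three smallest weights. We claim that $(x_u,x_v,x_w)$ tends to $(0,1,1)$ if $k=1$, and to $(0,0,1)$ if $k=2$. By compactness, we may pass to a subsequence on which it has a limit $(\xi_1,\xi_2,\xi_3)$.

Put $Y=\{u,v,w\}\cup\{y:x_y\le2/3\}$. By Lemma~\ref{lem:pair}, $|Y|=o(n)$ and $W=\sum_{y\notin Y}x_y^2=(1+o(1))n$. By Lemma~\ref{lem:local}(ii) and (iii), sorting the vertices outside $Y$ by the set to which they are attached gives a bipartition of $G-Y$. Apply Lemma~\ref{lem:main}, discard the sum over non-edges, and use $\sqrt{pq}\le(n-|Y|)/2$. With $\theta=2\rho/W=1+o(1)$, this gives
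\[
 \sum_{y\in Y}\bigl(1-\theta x_y^2\bigr)\le n-2\rho\le k+o(1).
\]
The terms other than those of $u,v,w$ are positive, so
\begin{equation}\label{eq:budget}
 \xi_1^2+\xi_2^2+\xi_3^2\ge3-k.
\end{equation}

\smallskip\noindent\emph{Case $k=1$.}
Suppose that $\xi_1>0$. Then every vertex is attached to $A$ or to $B$. As $G$ is not bipartite, some edge has both ends attached to the same set, so $\xi_1+\xi_2\le1$ by Lemma~\ref{lem:local}(iii). Hence $\xi_1^2+\xi_2^2<1$, contrary to \eqref{eq:budget}. Thus $\xi_1=0$, and \eqref{eq:budget} forces $\xi_2=\xi_3=1$.

\smallskip\noindent\emph{Case $k=2$.}
Suppose that $\xi_2>0$. Then every vertex of $G-u$ is attached to exactly one of $A,B$. If adjacent vertices $y,z$ were both attached to $A$, say, then for $a\in(N(z)\cap A)\setminus\{y\}$ the path $yza$ would violate Lemma~\ref{lem:local}(iv). So attachment defines a bipartition of $G-u$. As $G$ is not bipartite, $u$ has a neighbor in each class, and this too violates Lemma~\ref{lem:local}(iv). Thus $\xi_1=\xi_2=0$, and \eqref{eq:budget} forces $\xi_3=1$.

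\smallskip
This proves the claim. Let $X=\{u\}$ if $k=1$, and $X=\{u,v\}$ if $k=2$. By Lemma~\ref{lem:local}(ii) and (iii), the other vertices split into two independent sets $P\supseteq A$ and $Q\supseteq B$. Both have size $n/2+o(n)$, and by \eqref{eq:degree} all their vertices have degree at least $n/2-o(n)$. So $P,Q$ is a dense pair.
\end{proof}

From here on we apply Lemma~\ref{lem:local} to the pair $P,Q$. Let $p=|P|$ and $q=|Q|$, and let $m$ be the number of non-adjacent pairs in $P\times Q$. The next lemma describes the edges at $X$.

\begin{lemma}\label{lem:attach}
The following hold for large $n$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $X=\{u\}$, then $u$ has neighbors in both $P$ and $Q$, and $d(u)\le2(m+h)$.
\item If $X=\{u,v\}$, then $uv$ is an edge. The sets $U=N(u)\setminus\{v\}$ and $V=N(v)\setminus\{u\}$ are nonempty, lie in the same part, and have size at most $h+1$.
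\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The first assertion holds because $G$ is not bipartite. A neighbor of $u$ in $Q$ misses at most $m$ vertices of $N(u)\cap P$, and it is adjacent to fewer than $h$ of them by Lemma~\ref{lem:local}(i). So $|N(u)\cap P|\le m+h$, and the same holds for $Q$.

$(ii)$ By Lemma~\ref{lem:local}(iv), neither $u$ nor $v$ has neighbors in both parts. The bipartition $P,Q$ therefore extends to $G$ unless $uv$ is an edge and $U,V$ are nonempty subsets of one part, say $P$. For $a\in U$, Lemma~\ref{lem:local}(iv) applied to the path $vua$ gives $|V|\le h+1$. By symmetry, $|U|\le h+1$.
\end{proof}

A second application of Lemma~\ref{lem:main} determines $G-X$.

\begin{proposition}\label{prop:core}
Let $n$ be large. In Cases J and L, we have $G-X\cong T_2(n-k)$. In Case S, we have $\tau^2-pq+2m\le2$.
\end{proposition}

\begin{proof}
The number $D=\tau^2-pq$ is a nonnegative integer, and it vanishes exactly when $|p-q|\le1$. Apply Lemma~\ref{lem:main} with $Y=X$. By Proposition~\ref{prop:weights}, $W=(1+o(1))n$, the sum over non-edges is $(1-o(1))m$, and
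\[
 (\tau-\sqrt{pq})\,W=\frac{DW}{\tau+\sqrt{pq}}=(1+o(1))D.
\]
For $y\in X$, Lemma~\ref{lem:attach} and \eqref{eq:degree} give $\rho x_y^2\le x_y\,d(y)=o(m+1)$. Therefore
\[
 (\rho-\tau)\,W+(1-o(1))(D+2m)\le o(1).
\]
By \eqref{eq:candidate}, the first term is nonnegative in Cases J and L, and it is at least $-W/\tau=-2+o(1)$ in Case S. Since $D+2m$ is an integer, it equals $0$ in Cases J and L and is at most $2$ in Case S.
\end{proof}

\subsection{The case $\dst(H)\ge3$: the $J$-family}\label{sec:J}

Following~\cite{DDSW}, let $\mathcal P_J$ be the set of all pairs $(|N_H(w)\cap Z_1|,|N_H(w)\cap Z_2|)$, where $w\in V(H)$ and $(Z_1,Z_2)$ is an ordered bipartition of $H-w$. This set is symmetric. It contains $(\dst(H)-1,1)$, as one sees by taking for $w$ an end of least degree of a critical edge. For $t\ge1$, define
\[
 F_J(t)=\min\{\alpha-1:(\alpha,\beta)\in\mathcal P_J,\ \beta\le t\}.
\]
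Let $\mathcal A_J$ be the set of pairs of positive integers $(s,t)$ with $s\le F_J(t)$. Equivalently, no $(\alpha,\beta)\in\mathcal P_J$ has $\alpha\le s$ and $\beta\le t$. Thus $\mathcal A_J$ is symmetric, and its pairs have $s,t\le\dst(H)-2$.

In this subsection we also allow $s<t$ in Definition~\ref{def:families}(i). The next lemma identifies the $H$-free graphs of this form.

\begin{lemma}\label{lem:Jfree}
For $n\ge2h+1$, the graph $J_n(s,t)$ is $H$-free if and only if $(s,t)\in\mathcal A_J$.
\end{lemma}

\begin{proof}
A copy of $H$ must contain $u$, and the parts $P,Q$ then give a pair $(\alpha,\beta)\in\mathcal P_J$ with $\alpha\le s$ and $\beta\le t$. Conversely, given such a pair, send $w$ to $u$, and send $Z_1,Z_2$ into $P,Q$ so that neighbors of $w$ go to neighbors of $u$.
\end{proof}

In particular, $(1,1)\in\mathcal A_J$ by Lemma~\ref{lem:lower}. Among the positive integers $t$ with $t\le F_J(t)$, let $T_J$ be the set of those maximizing $F_J(t)+t$. The pairs $(F_J(t),t)$ with $t\in T_J$ are then exactly the pairs of $\mathcal A_J$ with $s\ge t$ and largest sum. Put
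\begin{equation}\label{eq:Jrule}
 t_J=\begin{cases}\max T_J,&n\text{ odd},\\ \min T_J,&n\text{ even},\end{cases}
 \qquad s_J=F_J(t_J).
\end{equation}

\begin{theorem}\label{thm:J}
In Case J, for large $n$, every $G\in\SPEX_3(n,H)$ is isomorphic to $J_n(s_J,t_J)$.
\end{theorem}

\begin{proof}
Let $p\le q$ be the part sizes of $T_2(n-1)$, so that $pq=\tau^2$. For $(s,t)\in\mathcal A_J$, the graph $J_n(s,t)$ is non-bipartite and $H$-free. Its spectral radius $\lambda>\tau$ and its Perron vector satisfy
\begin{gather*}
 \lambda x(P)=p\,x(Q)+sx_u,\qquad \lambda x(Q)=q\,x(P)+tx_u,\\
 \lambda^2x_u=s\,x(Q)+t\,x(P)+(s+t)x_u.
\end{gather*}
The first two equations give $(\lambda^2-\tau^2)x(P)=(\lambda s+pt)x_u$ and $(\lambda^2-\tau^2)x(Q)=(\lambda t+qs)x_u$. Substituting in the third, we get
\[
 \lambda^2-\tau^2=f_{s,t}(\lambda),\qquad\text{where}\quad
 f_{s,t}(\lambda)=\frac{qs^2+pt^2+2\lambda st}{\lambda^2-s-t}.
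\]
The function $f_{s,t}$ decreases on $(\tau,\infty)$.

By Lemmas~\ref{lem:attach} and~\ref{lem:Jfree} and Proposition~\ref{prop:core}, $G\cong J_n(s,t)$ for some $(s,t)\in\mathcal A_J$. Fix $\rho=\rho(G)$. By Lemma~\ref{lem:compare}, this pair maximizes $f_{s,t}(\rho)$ over $\mathcal A_J$. Put $a=(n-1)/2$. From $\rho^2-\tau^2=f_{s,t}(\rho)=O(1/n)$ we get $\rho=a+o(1)$. For every pair in $\mathcal A_J$, the numerator of $f_{s,t}(\rho)$ equals
\begin{equation}\label{eq:numerator}
 a(s+t)^2+\tfrac12(q-p)(s+t)(s-t)+2(\rho-a)st.
\end{equation}
Hence $f_{s,t}(\rho)=(1+o(1))(s+t)^2/a$, and the pair of $G$ has the largest sum $s+t$. Pairs with this sum have equal denominators, so it remains to maximize \eqref{eq:numerator} among them.

If $n$ is odd, then $p=q$ and $\rho>\tau=a$, so $st$ is as large as possible. Since $p=q$, we may assume $s\ge t$, and then $t=\max T_J$. If $n$ is even, then $q-p=1$ and the last term of \eqref{eq:numerator} is $o(1)$, so $s-t$ is as large as possible. As $\mathcal A_J$ is symmetric, this means that $s\ge t$ and $t=\min T_J$.
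\end{proof}

\subsection{The case $\dst(H)=2$ with a triangle: the graph $\ST$}

In this case there is nothing to optimize.

\begin{theorem}\label{thm:S}
In Case S, for large $n$, every candidate is isomorphic to $\ST$.
\end{theorem}

\begin{proof}
Let $X=\{u\}$. By Lemma~\ref{lem:attach}, $u$ has $s\ge1$ neighbors in $P$ and $t\ge1$ neighbors in $Q$. By Lemma~\ref{lem:local}(iv), no two of them are adjacent, so $m\ge st$. Proposition~\ref{prop:core} now forces $pq=\tau^2$ and $m=s=t=1$. Thus $G-u$ is $T_2(n-1)$ minus an edge, and the neighbors of $u$ are the two ends of that edge.
\end{proof}

\subsection{The case $\dst(H)=2$ without a triangle: the $L$-family}\label{sec:L}

Again following~\cite{DDSW}, associate with each critical edge $yz$ of $H$ the pair
\[
 (\alpha,\beta)=\bigl(\min\{d_H(y),d_H(z)\}-1,\ d_H(y)+d_H(z)-2\bigr),
\]
and let $\mathcal P_L$ be the set of these pairs. Some pair has $\alpha=1$, so for $t\ge1$ we may define
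\[
 F_L(t)=\min\{\beta-1:(\alpha,\beta)\in\mathcal P_L,\ \alpha\le t\},
\]
and $1\le F_L(t)\le h-2$. Let $\mathcal A_L=\{(s,t):1\le t\le s\le F_L(t)\}$. The parameter rule is:
\begin{equation}\label{eq:Lrule}
 (s_L,t_L)\text{ maximizes }(s^2+t^2,\ st)\text{ lexicographically over }\mathcal A_L.
\end{equation}
The maximizer is unique, because $s^2+t^2$ and $st$ determine $s+t$ and $s-t$. Clearly $s_L=F_L(t_L)$.

In~\cite{DDSW} the maximum is taken over the pairs $(F_L(t),t)$ with $1\le t\le t_0$, where $t_0$ is the least value of $\beta-1$. This is the same rule. Indeed, $F_L(t)\ge t_0$, with equality for $t\ge t_0$ because $\alpha\le\beta/2\le\beta-1$. So $t\le F_L(t)$ exactly when $t\le t_0$.

Let $P,Q$ be the parts of $T_2(n-2)$, \emph{in either order}, with sizes $p,q$. For $U,V\subseteq P$ with $s=|U|\ge t=|V|\ge1$, let $L(U,V)$ be obtained by adding an edge $uv$ on new vertices and joining $u$ to $U$ and $v$ to $V$. This graph is $L_n(s,t)$ when $V\subseteq U$ and $p\le q$. The next lemma is all we need about containment.

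\begin{lemma}\label{lem:Lfree}
Let $n\ge2h+2$. If $L(U,V)$ is $H$-free, then $(s,t)\in\mathcal A_L$. If $(s,t)\in\mathcal A_L$, then $L_n(s,t)$ is $H$-free.
\end{lemma}

\begin{proof}
For a critical edge $yz$, the sets $N_y=N_H(y)\setminus\{z\}$ and $N_z=N_H(z)\setminus\{y\}$ are disjoint, because $H$ has no triangle.

Suppose that $s>F_L(t)$. Then some critical edge $yz$ has $|N_z|\le t$ and $|N_y|+|N_z|\le s$. Send $y,z$ to $u,v$, then $N_z$ into $V$, and then $N_y$ into the unused part of $U$. In a bipartition of $H-yz$, one class contains $y,z$ and the other contains $N_y\cup N_z$. Sending the rest of these classes into $Q$ and $P$, respectively, embeds $H$ in $L(U,V)$.

Conversely, $L_n(s,t)-uv$ is bipartite, so a copy of $H$ in $L_n(s,t)$ has a critical edge $yz$ with $y,z$ placed at $u,v$. Since $V\subseteq U$, we get $|N_z|\le t$ and $|N_y|+|N_z|\le s$, that is, $s>F_L(t)$.
\end{proof}

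A single formula now settles the nesting of $U$ and $V$, the choice of the part, and the values of $s$ and $t$.

\begin{theorem}\label{thm:L}
In Case L, for large $n$, every $G\in\SPEX_3(n,H)$ is isomorphic to $L_n(s_L,t_L)$.
\end{theorem}

\begin{proof}
Consider any graph $L(U,V)$ with $(s,t)\in\mathcal A_L$, and let $r=|U\cap V|$. Let $\lambda>\tau$ be its spectral radius, and scale its Perron vector so that $x(Q)=\lambda$. The entry at a vertex of $P$ is then $1$, increased by $x_u/\lambda$ if the vertex lies in $U$ and by $x_v/\lambda$ if it lies in $V$. Put
\[
 \bz=\begin{pmatrix}x_u\\x_v\end{pmatrix},\qquad
 \bw=\begin{pmatrix}s\\t\end{pmatrix},\qquad
 M_\lambda=\begin{pmatrix}0&1\\1&0\end{pmatrix}
 +\frac1\lambda\begin{pmatrix}s&r\\r&t\end{pmatrix}.
\]
The eigenvalue equations at $u$ and $v$ read $\lambda\bz=\bw+M_\lambda\bz$. Summing those on $Q$ gives $\lambda^2=q\,x(P)=pq+q\,\bw^T\bz/\lambda$. For large $n$, the matrix $M_\lambda$ has norm at most $2$ whenever $\lambda>\tau$. Solving for $\bz$ by a geometric series, we obtain $\lambda^2-\tau^2=f(\lambda)$, where
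\begin{equation}\label{eq:series}
 f(\lambda)=\frac{q}{\lambda^2}\sum_{j\ge0}\frac{\bw^TM_\lambda^{\,j}\bw}{\lambda^j}
 =\frac{q}{\lambda^2}\Bigl(s^2+t^2+\frac{2st}{\lambda}+O(\lambda^{-2})\Bigr).
\end{equation}
The series shows that $f$ is decreasing in $\lambda$ and strictly increasing in both $q$ and $r$.

By Lemmas~\ref{lem:attach} and~\ref{lem:Lfree} and Proposition~\ref{prop:core}, $G$ is one of these graphs $L(U,V)$. Fix $\rho=\rho(G)$. Every $L_n(s',t')$ with $(s',t')\in\mathcal A_L$ contains a triangle and is $H$-free. So by Lemma~\ref{lem:compare}, the value $f(\rho)$ for $G$ is at least the value $f(\rho)$ for each of these graphs. Taking $(s',t')=(s,t)$ shows that $r=t$ and $q\ge p$, that is, $G\cong L_n(s,t)$. All the graphs $L_n(s',t')$ have the same $q$. The last expression in \eqref{eq:series} therefore shows that $(s,t)$ maximizes first $s^2+t^2$ and then $st$.
\end{proof}

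\section{Proof of the main theorem and consequences}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:critical}, Cases J, S and L cover every $H$. For large $n$, Lemma~\ref{lem:lower} shows that $\SPEX_3(n,H)$ is nonempty and consists of candidates. Theorems~\ref{thm:J}, \ref{thm:S} and~\ref{thm:L} identify each of its members with the graph in the statement. Hence that graph is the unique extremal graph, and its spectral radius is $\spex_3(n,H)$.
\end{proof}

We close with two by-products of the argument.

\begin{remark}
Subsection~\ref{sec:common} uses no extremality beyond the inequality \eqref{eq:candidate}, so it describes all candidates of large order. In Case J, every non-bipartite $H$-free graph with spectral radius at least $\rho(T_2(n-1))$ is some $J_n(s,t)$ with $(s,t)\in\mathcal A_J$. In Case L, every such graph with spectral radius at least $\rho(T_2(n-2))$ is some $L(U,V)$ with $(|U|,|V|)\in\mathcal A_L$.
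\end{remark}

\begin{remark}
For large $n$, the results displayed in the introduction are consequences of the proof, not inputs to it. The triangle falls under Theorem~\ref{thm:S}. For a longer odd cycle, $\mathcal P_L=\{(1,2)\}$ and $\mathcal A_L=\{(1,1)\}$, which gives $L_n(1,1)$. For the book $B_{r+1}$ with $r\ge1$, we have $\mathcal P_J=\{(1,r+1),(r+1,1)\}$ and $\mathcal A_J=\{1,\dots,r\}^2$, which gives $J_n(r,r)$.
\end{remark}

\end{document}
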